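# GENERATED FACTORS AND GENERATED INSTRUMENTS IN PROXY-FA-SVARs: A FULLY INTEGRATED BOOTSTRAP FOR ANY NUMBER OF REGIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Factor-augmented proxy-SVARs with global and local instruments are estimated in three steps, but the available limit theory covers only the last one. We derive the limit distribution of the complete estimator and prove the consistency of a block bootstrap that repeats all three steps. This solves a problem left open by Cavaliere, Fanelli and Mazzali (2026). The results are uniform in the number of regions, which may be fixed or grow at any rate. They allow for several policy shocks, misspecified lag orders and just over four moments. Unit roots and cointegration are covered whenever the cointegration ranks are stable under small changes in the factor loadings. Two examples show what is at stake. Intervals based on the last step alone can have asymptotic coverage zero. Without rank stability the estimator can be inconsistent, and we give a modification that repairs it in the leading case of common trends.

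**Keywords:** Generated instruments, Proxy-SVARs, Block bootstrap, Principal components, Regional fiscal multipliers.

## 1. Introduction

The effects of regional policy are hard to measure because external instruments for regional policy shocks are rarely available. Cavaliere, Fanelli and Mazzali (2026, henceforth CFM) propose building instruments from the panel itself. They extract common and idiosyncratic components and fit auxiliary SVARs to them. The resulting shocks then serve as instruments in a factor-augmented SVAR ('proxy-FA-SVAR') for each region, estimated by Minimum Distance (MD).

Their Proposition 1 states that the MD estimator is asymptotically normal and that the overidentification statistic is asymptotically chi-squared. It treats factors and instruments as observed, keeps the number of regions $R$ fixed, and assumes stable VARs. CFM point out that their intervals ignore the first two steps. They leave open the construction and justification of a bootstrap that includes them.

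Two obstacles stand in the way. The first is dimension. Bootstrap theory for estimated factors lets $R$ diverge at rates tied to the sample length $T$, whereas regional panels come in all shapes. The second is persistence. Regional output and spending are commonly modelled in levels, and a small error in a loading is not negligible once it multiplies a stochastic trend.

We strengthen CFM's proposition in four directions:

1. The limit theory applies to the estimator that is actually computed, and a fully integrated bootstrap reproduces it.
2. The results hold uniformly over $R\ge2$, with no relation between $R$ and $T$.
3. The VARs may be misspecified, integrated or cointegrated, and slightly more than four moments replace the cumulant conditions of order eight.
4. Any number of policy shocks is allowed. CFM's identification hypothesis, as stated, can hold only with one.

The argument has three elements. The first is to measure errors in a norm that averages over regions, in which all derivatives of the estimator are bounded independently of $R$. The second is to treat the estimator and its bootstrap replicate as one weighted statistic, so that a single expansion serves for both. The third is a dyadic bound that disposes of deterministic and stochastic trends under either set of weights.

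We also show that neither the correction for the first two steps nor our condition on the trends can be dispensed with. In an i.i.d. Gaussian panel satisfying all of CFM's hypotheses, last-step intervals for the impact multiplier have coverage tending to zero. In a panel with a common random walk, the original estimator is inconsistent and the test rejects a correct model with probability tending to one. Adding the lagged factors to the local VAR removes this second failure.

*Connections with the literature*

The MD approach is due to Angelini, Cavaliere and Fanelli (2024). Its bootstrap theory rests on Brüggemann, Jentsch and Trenkler (2016) and Jentsch and Lunsford (2022). Empting, Öztürk, Maxand and Wagner (2026) extend that theory to mean-group inference in stable panel SVARs with external proxies. In these papers the instruments are observed. That estimated inputs can alter a limit distribution is classical (Pagan, 1984; Newey and McFadden, 1994).

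Inference with estimated factors is studied by Bai and Ng (2006), Gonçalves and Perron (2014, 2020), Yamamoto (2019) and, for weak factors, Jiang and Yamagata (2026). Their target is a latent factor, which is why they need $R\to\infty$ and rate restrictions. Like CFM, we regard a factor as a weighted average of the regional series. Our dimension-free treatment of the weights borrows its viewpoint from functional principal components (Dauxois, Pousse and Romain, 1982; Hörmann and Kokoszka, 2010).

The resampling scheme is that of Künsch (1989); see Gonçalves and White (2004) for its use in misspecified dynamic models. Our rotation of levels regressions follows Sims, Stock and Watson (1990); see also Inoue and Kilian (2002). Bai and Ng (2004) and Barigozzi, Lippi and Luciani (2021) study the estimation error in integrated factors. We trace its consequences for instruments built from them.

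*Structure of the paper*

Section 2 presents the estimator, the bootstrap and the main result. Section 3 examines two designs for regional fiscal multipliers. Section 4 concludes. Appendices A and B contain the proofs.

## 2. Inference with generated factors and instruments

Section 2.1 defines the procedure and Section 2.2 states the assumptions. Section 2.3 gives the main result, whose scope is discussed in Section 2.4.

### 2.1 The three-step estimator and its bootstrap

For regions $i=1,\dots,R$ and dates $t=1-\ell,\dots,T$ we observe $Y_{i,t}=(Y_{i,t}^{p\prime},Y_{i,t}^{o\prime})'$. It contains $k$ policy variables and $n-k$ non-policy variables. The $R$-vector $Y_t^{(j)}$ collects variable $j$ across regions, and $Y_t$ stacks the whole panel. The integers $n>k\ge 1$ and $\ell\ge1$ are fixed.

Given loadings $\lambda=(\lambda^{(1)\prime},\dots,\lambda^{(n)\prime})'$, define
$$
F_t^{(j)}(\lambda)=R^{-1}\lambda^{(j)\prime}Y_t^{(j)},\qquad
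\eta_{i,t}^{(j)}(\lambda)=Y_{i,t}^{(j)}-\lambda_i^{(j)}F_t^{(j)}(\lambda),\qquad
W_{i,t}(\lambda)=(Y_{i,t}',F_t^{o}(\lambda)')'.
$$

We describe the procedure for general weights $\omega_t\ge0$ summing to $T$, and write $\mathbb E_\omega f_t=T^{-1}\sum_{t=1}^T\omega_tf_t$. All sample moments and regressions use these weights. Every VAR has $\ell$ lags, a constant and a linear trend, so prior detrending is unnecessary. The region index is omitted where possible.

**Step 1.** Let $\hat\lambda^{(j)}$ be $\sqrt R$ times the leading unit eigenvector of the sample correlation matrix of $\Delta Y_t^{(j)}$.

**Step 2.** Fit the global VAR to $F_t(\hat\lambda)$ and the local VAR to $\eta_{i,t}(\hat\lambda)$. Denote the residuals by $\hat e_t,\hat e_{i,t}$ and their covariance matrices by $\hat\Omega_e,\hat\Omega_{i,e}$. Set
$$
\hat g_{i,t}=\begin{pmatrix}\mathcal G(\hat\Omega_e)\hat e_t\\ \mathcal G(\hat\Omega_{i,e})\hat e_{i,t}\end{pmatrix}.
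$$
Here $\mathcal G$ is a fixed $C^2$ map from positive definite matrices to $(n-k)\times n$ matrices. For the recursive scheme of Blanchard and Perotti (2002), it returns the last $n-k$ rows of the inverse Cholesky factor.

We also allow an *augmented local VAR*. This is fitted to $(\eta_{i,t}(\hat\lambda)',F_t(\hat\lambda)')'$, and $\hat e_{i,t}$ consists of its first $n$ residuals.

**Step 3.** Fit the regional VAR to $W_{i,t}(\hat\lambda)$, with lag coefficients $\hat\Gamma$ and residual covariance $\hat\Omega_w$. Let $\hat u_{i,t}$ be the first $n$ residuals, $\hat\Omega_u$ their covariance, and $\hat M=\mathbb E_\omega\hat u_{i,t}\hat g_{i,t}'$. Collect the distinct entries of $(\hat\Gamma,\hat\Omega_w,\hat M)$ in $\hat\pi$, and those of $(\hat\Omega_u,\hat M)$ in $\hat\sigma$.

Let $A=(A_{pp},A_{po})$ be $k\times n$, with $A_{pp}$ lower triangular with nonnegative diagonal, and let $\alpha$ contain its free entries. For a positive definite matrix $\hat{\mathcal W}$, the estimator $\hat\alpha$ minimizes
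$$
\hat Q_T(\alpha)=d(\hat\sigma,\alpha)'\hat{\mathcal W}d(\hat\sigma,\alpha),\qquad
d(\sigma,\alpha)=\begin{pmatrix}\operatorname{vech}(A\Omega_uA'-I_k)\\ \operatorname{vec}(AM)\end{pmatrix}.\tag{1}
$$

*The fully integrated bootstrap*

The estimator itself uses $\omega_t\equiv1$. For the bootstrap, choose a block length $b$ and put $L=\lfloor T/b\rfloor$. Draw $U_1,\dots,U_L$ independently and uniformly from $\{1,\dots,T-b+1\}$, and repeat Steps 1–3 with
$$
\omega_t=\frac{T}{Lb}\,\#\{l:U_l\le t<U_l+b\},\tag{2}
$$
keeping $\hat{\mathcal W}$ unchanged. Stars denote the resulting replicates. This is the moving block bootstrap applied to the tuples $(t,Y_t,\dots,Y_{t-\ell})$. It requires neither a model for the whole panel nor knowledge of its unit roots.

We sign each $\hat\lambda^{(j)*}$ so that its inner product with $\hat\lambda^{(j)}$ is nonnegative. As usual, the theory aligns $\hat\lambda^{(j)}$ with its population value in the same way.

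### 2.2 Assumptions and population targets

Throughout, $c>0$ and $C<\infty$ are constants that do not depend on $R$, $i$ or $T$. We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\|\cdot\|_q$ for the $L^q$ norm. Fix $q>4$ and a nonincreasing summable sequence $(\varphi_h)_{h\ge0}$.

**Assumption 1.** The panel satisfies
$$Y_t=\mu_0+\mu_1t+\tau_t+x_t,\qquad \tau_t=\tau_{t-1}+\xi_t,\qquad \tau_{-\ell}=0,$$
with $\mu_0,\mu_1$ arbitrary and with the following properties.

(i) $(\xi_t,x_t)$ has mean zero and is a time-invariant function of $(\mathsf v_t,\mathsf v_{t-1},\dots)$. The process $\mathsf v_t$ is strictly stationary, with strong mixing coefficients satisfying $\mathsf a(h)^{1-4/q}\le\varphi_h$.

(ii) Each entry $y_t$ of $(\xi_t,x_t)$ satisfies $\|y_t\|_q\le C$ and $\|y_t-E(y_t\mid\mathsf v_{t-h},\dots,\mathsf v_t)\|_q\le\varphi_h$.

(iii) $\xi_t$ is serially uncorrelated. Its covariance matrix $\Xi$ may have any rank.

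Stable and cointegrated VARs with mixing innovations have this form, and $\Xi=0$ is the stationary case. The condition is placed on the panel jointly because every region enters Step 1. It does not restrict contemporaneous dependence across regions.

**Assumption 2.** Each entry of $\Delta Y_t$ has variance at least $c$. For each $j$, the two largest eigenvalues of the correlation matrix $\mathcal C^{(j)}$ of $\Delta Y_t^{(j)}$ differ by at least $cR$.

For a given panel, the eigenvalue condition says only that the first principal component is well defined. For growing $R$, it says that this component is pervasive. Let $\lambda_0^{(j)}$ be $\sqrt R$ times the leading unit eigenvector of $\mathcal C^{(j)}$.

Each of the three VARs is fitted to a vector of the form $H(\hat\lambda)Y_t$. Put $H_0=H(\lambda_0)$ and $X_t=H_0(\tau_t+x_t)$. Let $\beta$ and $\beta_\perp$ be orthonormal bases of the null space and the range of $H_0\Xi H_0'$. The stationary regressors are
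$$r_t=(X_{t-1}'\beta,\Delta X_{t-1}',\dots,\Delta X_{t-\ell+1}')'.$$

**Assumption 3.** The following hold for each of the three VARs.

(i) The nonzero eigenvalues of $H_0\Xi H_0'$, and all eigenvalues of the covariance matrix of $(\Delta X_t',r_t')'$, are at least $c$.

(ii) (*Rank stability.*) $H(\lambda)\Xi H(\lambda)'$ has the same rank as $H_0\Xi H_0'$ whenever
$$R^{-1}\|\lambda-\lambda_0\|^2+\sum_j(\lambda_i^{(j)}-\lambda_{0,i}^{(j)})^2\le c .$$

The population VAR is the linear projection of $\Delta X_t$ on $r_t$, rewritten in levels. It is the true VAR when the specification is correct, but we do not assume this. Its coefficients and residuals define $g_{i,t}$, $u_{i,t}$, $\pi_0$ and $\sigma_0$ through Steps 2 and 3.

Given part (i), and after reducing $c$ if necessary, rank stability holds in three leading cases.

- *Stationary panels.* All the ranks are zero.
- *VARs without cointegration.* Full rank persists under small perturbations.
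- *Common trends, with the augmented local VAR.* Suppose $\xi_t^{(j)}=a^{(j)}f_t^{(j)}$ for scalar processes $f_t^{(j)}$, which may be linearly dependent. Suppose also that $\|a^{(j)}\|^2\le CR$ and $|\lambda_0^{(j)\prime}a^{(j)}|\ge cR$. A small change in $\lambda$ then only rescales the trend in each factor. The span of the trends in each of the three VARs is unchanged.

**Assumption 4.** Split the population matrix $M$ into its first $k$ rows $M_p$ and its last $n-k$ rows $M_o$. Then $M_oM_o'\succeq cI$, and $M_p=KM_o$ for some matrix $K$.

This is what CFM's relevance, exogeneity and exclusion conditions imply for $M$, and $K$ is the matrix of policy elasticities. The true parameter $\alpha_0$ is given by $A_0=A_{0,pp}(I_k,-K)$, where $A_{0,pp}$ is the inverse of the lower Cholesky factor of $(I_k,-K)\Omega_u(I_k,-K)'$.

### 2.3 Asymptotic and bootstrap inference

We write $S_T\approx N(0,V)$ when the bounded Lipschitz distance between the two laws tends to zero. We write $S_T^*\approx^*N(0,V)$ when the same holds in probability for the law of $S_T^*$ given the data. The matrix $V$ may vary with $T$. Let $D_\alpha$ and $D_\sigma$ be the Jacobians of $d$ at $(\sigma_0,\alpha_0)$.

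To estimate variances we use bootstrap quantiles, in the spirit of Machado and Parente (2005). For a scalar bootstrap statistic $S^*$, let $\operatorname{sd}^*(S^*)$ be its interquartile range divided by that of $N(0,1)$. With $S^*=\sqrt T(\hat\sigma^*-\hat\sigma)$, define
$$
(\hat V_\sigma)_{ab}=\tfrac14\{\operatorname{sd}^*(S_a^*+S_b^*)^2-\operatorname{sd}^*(S_a^*-S_b^*)^2\},\qquad
\hat V_d=\hat D_\sigma\hat V_\sigma\hat D_\sigma'.
$$
Here $\hat D_\sigma$ is evaluated at the estimator with identity weighting. If $\hat V_d$ is not positive definite, we read $\hat V_d^{-1}$ as the identity.

**Proposition 1.** *Let Assumptions 1–3 hold, and let $T\to\infty$, $b\to\infty$ and $b/T\to0$. The following statements hold along every sequence of panel sizes $R\ge2$, regions $i$ and data-generating processes satisfying the assumptions with the same constants.*

*(i) There is a stationary centred process $\psi_t$, with bounded long-run covariance matrix $V_\pi$, such that*
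$$
\sqrt T(\hat\pi-\pi_0)=\frac1{\sqrt T}\sum_{t=1}^T\psi_t+o_p(1)\approx N(0,V_\pi),
\qquad
\sqrt T(\hat\pi^*-\hat\pi)\approx^*N(0,V_\pi).
$$
*Moreover $\hat V_\sigma-V_\sigma\to_p0$, where $V_\sigma$ is the block of $V_\pi$ corresponding to $\sigma$.*

*Suppose in addition that Assumption 4 holds, and that $\hat{\mathcal W}-\mathcal W\to_p0$ for a nonrandom $\mathcal W$ with eigenvalues in $[c,C]$. Put $V_d=D_\sigma V_\sigma D_\sigma'$.*

*(ii) We have $\sqrt T(\hat\alpha-\alpha_0)\approx N(0,V_\alpha)$ and $\sqrt T(\hat\alpha^*-\hat\alpha)\approx^*N(0,V_\alpha)$, jointly with (i), where*
$$
V_\alpha=(D_\alpha'\mathcal WD_\alpha)^{-1}D_\alpha'\mathcal WV_d\mathcal WD_\alpha(D_\alpha'\mathcal WD_\alpha)^{-1}.
$$

*(iii) Let $\theta(\alpha,\pi)$ be a scalar function that is $C^1$ on a neighbourhood of the closure of the set of true values. If the asymptotic variance of $\hat\theta=\theta(\hat\alpha,\hat\pi)$ is at least $c$, then*
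$$
\sup_y\left|P^*\{\sqrt T(\hat\theta^*-\hat\theta)\le y\}-P\{\sqrt T(\hat\theta-\theta_0)\le y\}\right|\to_p0,
$$
*and bootstrap percentile intervals have asymptotically exact coverage.*

*(iv) If $V_d\succeq cI$, then $\hat{\mathcal W}=\hat V_d^{-1}$ satisfies the condition above and*
$$
T\hat Q_T(\hat\alpha)\to_d\chi^2_{k(n-k)} .
$$

*Parts (i)–(iii) hold jointly for any fixed number of regions.*

Validity along every sequence is equivalent to uniform validity. The same procedure therefore applies when $R=2$, when $R$ is close to $T$, and when $R$ is arbitrarily larger than $T$.

Part (iii) covers impulse responses at fixed horizons. It also covers cumulative multipliers with a given conversion factor, provided their denominators stay away from zero. With $R$ fixed, it covers national averages of the regional multipliers as well.

### 2.4 On the scope of the result

*Several policy shocks.* CFM leave all $k^2$ entries of $A_{pp}$ free and report $k(n-k)-k(k-1)/2$ degrees of freedom. However, if $A$ solves the population moment conditions, so does $OA$ for every orthogonal matrix $O$. Their local identification hypothesis therefore fails for $k\ge2$. Further restrictions are needed, as Angelini, Cavaliere and Fanelli (2024) explain. Our triangular form supplies exactly $k(k-1)/2$ of them, which leaves $k(n-k)$ degrees of freedom. The matrix $K$ does not depend on this normalization.

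*Known loadings.* Step 1 may be replaced by given loadings with bounded entries, such as the equal weights of Pesaran (2006). Assumptions 2 and 3(ii) are then not used in the proof, and any cointegration structure is allowed.

*Singular moment covariance.* If $V_d$ may be singular, take $\hat{\mathcal W}=(\hat V_d+\kappa I)^{-1}$ for a fixed $\kappa>0$. Then $\mathcal W^{1/2}V_d\mathcal W^{1/2}\preceq I$. By expansion (A.4) below, the $\chi^2_{k(n-k)}$ test is conservative.

## 3. Two designs for regional fiscal multipliers

This section uses the specification of CFM's application: spending and output ($n=2$, $k=1$) with recursive auxiliary SVARs. We take $\ell=1$ and $R$ fixed. The parameter of interest is the impact multiplier in elasticity form,
$$\theta=(\Omega_uA')_o/(\Omega_uA')_p .$$
Section 3.1 concerns inference from the last step alone, and Section 3.2 concerns common trends.

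### 3.1 Last-step inference

In *Design 1*, the $R$-vectors $Y_t^p$ and $Y_t^o$ are independent of each other and over time. Each is $N(0,(1-\rho)I_R+\rho\mathbf 1\mathbf 1')$ with $0<\rho<1$. Then $\lambda_0^{(j)}=\mathbf 1$, and the factors are cross-sectional means.

The global and local components are independent, with variances $v_1=\rho+(1-\rho)/R$ and $v_2=1-v_1$. The population instruments are $g_{i,t}=(F_t^o/\sqrt{v_1},\ \eta_{i,t}^o/\sqrt{v_2})'$.

With structural shocks $\varepsilon_{i,t}=Y_{i,t}$, all hypotheses of CFM's Proposition 1 hold, $A_0=(1,0)$ and $\theta_0=0$. If the instruments were observed, the efficient weighting matrix would be $\operatorname{diag}(1/2,1,1)$.

**Proposition 2.** *In Design 1, let $\hat{\mathcal W}\to_p\operatorname{diag}(1/2,1,1)$.*

*(i) The three-step estimator satisfies*
$$\sqrt T\hat\theta\to_dN(0,v_1^2+v_2^2),\qquad T\hat Q_T(\hat\alpha)\to_d(v_1^2+v_2^2)\chi_1^2 .$$

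*(ii) If factors and instruments are observed, then $\sqrt T\hat\theta\to_p0$. If they are generated but only Step 3 is bootstrapped, then $\sqrt T(\hat\theta^*-\hat\theta)\to_p0$. Hence last-step percentile intervals, and Wald intervals based on a consistent estimator of the last-step variance, cover $\theta_0$ with probability tending to zero.*

*(iii) Assumptions 1–4 hold with $V_d=\operatorname{diag}(2,v_2,v_1)$, so Proposition 1 applies.*

The two instruments together span the output innovation. Treating them as observed therefore amounts to treating the output shock as known, and all first-order uncertainty about the impact multiplier disappears. That uncertainty has in fact been moved to Step 2. Since $v_1^2+v_2^2<1$, the uncorrected overidentification test is also conservative.

Design 1 also illustrates a limit of any specification test (cf. Newey, 1985). For $|\vartheta|<\pi/2$, the same distribution is generated by a structural model with policy shock $\cos\vartheta\,Y_{i,t}^p-\sin\vartheta\,Y_{i,t}^o$. In that model the policy elasticity is $\tan\vartheta$, and both instruments are invalid when $\vartheta\ne0$. No test can detect this. Part (iv) of Proposition 1 tests the rank restriction on $M$; it does not verify the recursive ordering.

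### 3.2 Common trends

In *Design 2*, $R\ge4$ and
$$
Y_{i,t}^{(j)}=F_t^{(j)}+\eta_{i,t}^{(j)},\qquad F_t^o=F_{t-1}^o+f_t^o,\qquad F_t^p=F_{t-1}^o+f_t^p .
$$
The shocks $f_t^p,f_t^o$ are $N(0,1)$. The vectors $\eta_t^p,\eta_t^o$ are $N(0,\frac R{R-1}(I_R-R^{-1}\mathbf 1\mathbf 1'))$. All four are independent of each other and over time.

Again $\lambda_0^{(j)}=\mathbf 1$. All three population VARs are correctly specified, with i.i.d. innovations. The instruments $g_{i,t}=(f_t^o,\eta_{i,t}^o)'$ are relevant and exogenous, and $\theta_0=0$.

**Proposition 3.** *In Design 2, Assumptions 1–4 hold, except that the original local VAR is not rank stable.*

*(i) With the original local VAR, $T\hat Q_T(\hat\alpha)\to_p\infty$ for every weighting matrix such that $\hat{\mathcal W}^{-1}=O_p(1)$. With identity weighting, $1/|\hat\theta|=O_p(1)$, so $\hat\theta$ is inconsistent.*

*(ii) With the augmented local VAR, Assumptions 1–4 all hold and Proposition 1 applies.*

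The loading error is of order $T^{-1/2}$ and the factor is of order $T^{1/2}$. Their product enters the estimated idiosyncratic component and does not vanish. Lagged factors absorb it.

The augmentation leaves the population instruments unchanged whenever the local innovations are uncorrelated with the lagged factors. Proposition 3 also shows that the original procedure is not valid for all integrated panels, so Assumption 3(ii) cannot simply be deleted.

## 4. Concluding remarks and possible extensions

We have provided limit theory and a consistent bootstrap for the whole proxy-FA-SVAR procedure, with no restriction on the number of regions. Two recommendations follow for applied work. All three steps should be resampled. When the data are in levels, the local VARs should include the lagged factors.

The results are asymptotic in $T$ and make no claim about accuracy in very short samples. They cover exact unit roots, but they are not uniform over roots approaching unity or over vanishing eigenvalue gaps. They also concern factors defined as weighted averages. If the moment conditions hold only for a latent factor, the discrepancy between the two is an additional source of bias. Weak factors, near cointegration and simultaneous inference for a growing number of regions are natural next steps.

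## Appendix A: Proof of Proposition 1

It suffices to prove each claim along a further subsequence of an arbitrary subsequence. We may therefore assume that ranks are constant and that bounded population quantities of fixed dimension converge. The procedure is invariant to $\mu_0$ and $\mu_1$, which we set to zero.

Unless stated otherwise, $\omega$ denotes either the unit weights or the weights (2). Probabilities refer to the joint law of data and weights. By Markov's inequality, a term that is $o_p(1)$ under this law is also negligible conditionally on the data, in probability.

The weights are independent of the data. For (2), the count is binomial, and $E\omega_t=T/(T-b+1)$ except at $2b$ or fewer dates. Hence, writing $\bar\omega_t=E\omega_t$,
$$
E\omega_t^2\le C,\qquad \sum_t(\bar\omega_t-1)^2=o(T),\qquad \operatorname{Var}\Big(T^{-1}\sum_{t\in I}\omega_t\Big)\le L^{-1}\tag{A.1}
$$
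for every set of dates $I$. The last bound holds because the quantity is an average of $L$ independent variables in $[0,1]$.

*Weighted sums*

Put $\varphi_h=1$ for $h<0$. Call a centred scalar process $y_t$ *regular* if it is a time-invariant function of $(\mathsf v_t,\mathsf v_{t-1},\dots)$ and
$$
\|y_t\|_{q/2}\le C,\qquad \|y_t-y_t^{(h)}\|_{q/2}\le C\varphi_{h-\ell},\qquad\text{where } y_t^{(h)}=E(y_t\mid\mathsf v_{t-h},\dots,\mathsf v_t).
$$
Entries of $(\xi_t,x_t)$ and their first $\ell$ lags are regular. By Hölder's inequality, so are the centred products of two such entries. So is any linear combination of regular processes whose coefficients have bounded absolute sum.

We use two inequalities for strongly mixing sequences.

- Davydov (1968): if $X$ and $X'$ depend on parts of the sequence separated by $h$ dates, then $|\operatorname{Cov}(X,X')|\le C\mathsf a(h)^{1-2/s}\|X\|_s\|X'\|_s$ for $2<s\le\infty$.
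- Shao and Yu (1996, Theorem 4.1), in the bounded case: let $z_t$ be centred with $|z_t|\le B$ and mixing coefficients at most $Bh^{-a}$. If $2<s<2a$, then $E|\sum_{t=1}^hz_t|^s\le C(B,a,s)h^{s/2}$.

**Lemma A.1.** *Let $y_t$ be a vector of fixed dimension with regular entries and long-run covariance $V_T$.*

*(a) $V_T$ is bounded, and $E\|\sum_{t\in I}\omega_ty_t\|^2\le C|I|$ for every set of dates $I$.*

*(b) The variables $T\|\mathbb E_\omega y_t\|^2$ are uniformly integrable, uniformly over such processes.*

*(c) Suppose $V_T\to V$. The finite-dimensional distributions of $T^{-1/2}\sum_{t\le Tu}y_t$ converge to those of Brownian motion with covariance $V$. For the weights (2), $T^{-1/2}\sum_t(\omega_t-1)y_t\approx^*N(0,V)$.*

**Proof.** Replace $y_h$ by $y_h^{(\lfloor h/2\rfloor)}$ and apply Davydov's inequality. This gives
$$\|\operatorname{Cov}(y_0,y_h)\|\le C\{\varphi_{\lfloor h/2\rfloor-\ell}+\mathsf a(\lceil h/2\rceil)^{1-4/q}\},$$
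which is summable in $h$. Conditioning on $\omega$ and using (A.1) proves (a).

Next, let $z_t$ be $y_t^{(m)}$ clipped entrywise at $\pm m$ and then centred. Conditional expectation is a contraction and clipping is 1-Lipschitz. Hence $y_t-z_t$ is regular, with a constant independent of $m$. Since $q/2>2$, its $L^2$ norm tends to zero uniformly as $m\to\infty$. By dominated convergence, so does the absolute sum of its autocovariances.

It follows that the $L^2$ norm of $T^{-1/2}\sum_t\omega_t(y_t-z_t)$ tends to zero uniformly as $m\to\infty$. The same holds for partial sums, and for the difference between the long-run covariances of $y_t$ and $z_t$. It is therefore enough to prove (b) and (c) for $z_t$ with $m$ fixed.

Since $\varphi_h\le C/h$, the mixing coefficients of $z_t$ are $O(h^{-a})$ with $a=q/(q-4)>1$. Fix $s\in(2,2a)$. By the Shao–Yu inequality, for bounded constants $c_t$ and intervals $I$,
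$$
E\Big\|\sum_{t\in I}c_tz_t\Big\|^s\le C_m|I|^{s/2}.\tag{A.2}
$$
This proves (b) for unit weights.

For the first claim in (c), split the sample into blocks of length $\lfloor T^{3/4}\rfloor$ separated by gaps of length $\lfloor T^{1/2}\rfloor$. By (a), the gaps and any fixed number of blocks are negligible. The joint characteristic function of the block sums factorizes up to an error $O(T^{1/4}\mathsf a(\lfloor T^{1/2}\rfloor-m))=o(1)$. Lyapunov's theorem then applies by (A.2).

For the weights (2), take $z_t$ scalar, which suffices by the Cramér–Wold device. Put $S_u=b^{-1/2}\sum_{t=u}^{u+b-1}z_t$. Then
$$
\frac1{\sqrt T}\sum_t\omega_tz_t=\frac1{\sqrt T}\sum_t\bar\omega_tz_t+\Big(\frac T{Lb}\Big)^{1/2}\frac1{\sqrt L}\sum_{l=1}^L(S_{U_l}-E^*S_{U_1}).
$$
Both terms have bounded $s$-th moments, by (A.2) and the Marcinkiewicz–Zygmund inequality. This proves (b).

By (A.1), the first term differs from $T^{-1/2}\sum_tz_t$ by $o_p(1)$. Also, $E^*S_{U_1}=O_p(\sqrt{b/T})$. The variables $S_u^2$ are uniformly integrable, and their mean converges to the long-run variance. After truncation at any fixed level, their average over $u$ has variance $O((b+m)/T)$, by mixing. Hence $E^*S_{U_1}^2$ converges in probability to the long-run variance. Finally $E^*|S_{U_1}|^s=O_p(1)$, so Lyapunov's theorem applies conditionally on the data. ∎

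*A dimension-free expansion*

Let $\hat S$ be a vector or matrix statistic whose dimension may vary with $T$. Call $\hat S$ *linear about* $S$ if $\|S\|\le C$ and, for both kinds of weights,
$$
\|\hat S-S-\mathbb E_\omega\psi_t\|=o_p(T^{-1/2}).
$$
Here $\psi_t$ is the same for both kinds of weights. It must be the image, under a nonrandom linear map of operator norm at most $C$, of a vector $(c_ay_{a,t})_a$ with regular $y_{a,t}$ and $\sum_ac_a^2\le C$.

Lemma A.1(a) then gives $\|\hat S-S\|=O_p(T^{-1/2})$. By the Cauchy–Schwarz inequality, each entry of $\psi_t$ is regular.

Linearity is preserved by stacking finitely many statistics. By Taylor's theorem, it is also preserved by bounded maps whose first two derivatives are bounded, independently of dimension, on a ball of fixed radius around $S$. We use three such maps:

- matrix products;
- inverses of well-conditioned matrices of fixed size;
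- spectral projectors of symmetric matrices, for groups of eigenvalues separated from the others by $c$.

For projectors, the derivative bounds follow by differentiating the resolvent in Cauchy's integral formula. This also covers a simple isolated eigenvalue and its unit eigenvector.

**Lemma A.2.** *$R^{-1/2}\hat\lambda^{(j)}$ and $\hat\lambda_i^{(j)}$ are linear about their population values.*

**Proof.** Omit $j$. The sample correlation $\hat{\mathcal C}_{ab}$ is a function of two means and three second moments. We set it to zero if a sample variance vanishes. Let $m_{ab}$ be the vector of estimation errors of these five moments.

The function is bounded by one, and it is smooth on a ball of fixed radius around the true moments. Its first-order Taylor remainder is therefore at most $C\min(\|m_{ab}\|^2,\|m_{ab}\|)$ everywhere. By Lemma A.1(b), the remainder has second moment $o(T^{-1})$, uniformly in $a$ and $b$.

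Averaging the squared remainders shows that the matrix $R^{-1}\hat{\mathcal C}$ is linear, and so is the row $R^{-1/2}\hat{\mathcal C}_{i\bullet}$. By Assumption 2, the leading eigenvalue $\hat\kappa$ of $R^{-1}\hat{\mathcal C}$ and its eigenvector $R^{-1/2}\hat\lambda$ are linear. The population eigenvalue is at least $c$. The eigenvector equation gives
$$\hat\lambda_i=\hat\kappa^{-1}(R^{-1/2}\hat{\mathcal C}_{i\bullet})(R^{-1/2}\hat\lambda),$$
which is therefore linear too. ∎

Define the rescaled panel $\mathbf y_t=(Y_{i,t}',R^{-1/2}Y_t')'$. Define $\mathbf x_t$, $\boldsymbol\xi_t$ and $\boldsymbol\tau_t$ in the same way, and put $\boldsymbol\Xi=E\boldsymbol\xi_t\boldsymbol\xi_t'$.

For each VAR we can write $\hat X_t:=H(\hat\lambda)Y_t=\hat{\mathbf H}\mathbf y_t$, where $\hat{\mathbf H}$ is a polynomial in the statistics of Lemma A.2. Thus $\hat{\mathbf H}$ is linear.

Let $Z_t$ stack $\boldsymbol\xi_t,\dots,\boldsymbol\xi_{t-\ell+1}$ and $\mathbf x_t,\dots,\mathbf x_{t-\ell}$. The squared scale factors of its entries sum to $2n(2\ell+1)$. Hence $\hat\Sigma=\mathbb E_\omega Z_tZ_t'$ is linear about $\Sigma=EZ_tZ_t'$.

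*Trending regressors*

Put $\delta_T=T^{-1/2}\log T$ and
$$
\zeta_t=(1,\ t/T,\ T^{-1/2}\mathbf y_{t-1}')',\qquad \hat\zeta_t=(1,\ t/T,\ T^{-1/2}\hat X_{t-1}'\beta_\perp)'.
$$

**Lemma A.3.** *(a) $\mathbb E_\omega\|\zeta_t\|^2=O_p(1)$ and $\|\mathbb E_\omega\zeta_tZ_t'\|=O_p(\delta_T)$.*

*(b) For each VAR, $(\mathbb E_\omega\hat\zeta_t\hat\zeta_t')^{-1}=O_p(1)$.*

**Proof.** Assumption 1 gives $E\|\zeta_t\|^2\le C$ and $E\|\zeta_t-\zeta_s\|^2\le C|t-s|/T$. The first claim in (a) follows.

For the second, put $t_j=1+2^j\lfloor(t-1)/2^j\rfloor$ and $J=\lceil\log_2T\rceil$. Then
$$\zeta_t=\zeta_1+\sum_{j=0}^{J-1}(\zeta_{t_j}-\zeta_{t_{j+1}}).$$
The $j$-th summand is constant on each of at most $2T/2^j$ intervals of length at most $2^j$. Its $L^2$ norm is at most $C(2^j/T)^{1/2}$. By Lemma A.1(a), the sum of $\omega_tZ_t$ over one such interval has $L^2$ norm at most $C2^{j/2}$.

By the Cauchy–Schwarz inequality, level $j$ contributes at most $C\sqrt T$ to $E\|\sum_t\omega_t\zeta_tZ_t'\|$. So does $\zeta_1$. Summing over the levels proves (a).

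For (b), replacing $\hat\lambda$ by $\lambda_0$ changes the matrix $\mathbb E_\omega\hat\zeta_t\hat\zeta_t'$ by $o_p(1)$. Now split the sample into $G$ intervals of equal length, up to rounding, and freeze the regressor at the left end of each. This changes the matrix by $O(G^{-1/2})$ in $L^1$. By (A.1), each interval has total weight $1/G+o_p(1)$.

By Lemma A.1(c), the frozen matrix converges in distribution to a Riemann sum for
$$\int_0^1(1,u,B(u)')'(1,u,B(u)')\,du .$$
Here $B$ is Brownian motion with covariance $\lim\beta_\perp'H_0\Xi H_0'\beta_\perp\succeq cI$. Letting $G\to\infty$ shows that the original matrix converges in distribution to the integral, which is almost surely positive definite. ∎

**Lemma A.4.** *The lag coefficients of each VAR are linear about their population values. With probability tending to one, its residuals equal $\hat E Z_t-\hat\Psi\zeta_t$. Here $\|\hat\Psi\|=O_p(\delta_T)$, and $\hat E$ is linear about a matrix $E_0$ such that $E_0Z_t$ is the population residual.*

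**Proof.** The matrix $\hat{\mathbf H}\boldsymbol\Xi\hat{\mathbf H}'$ is linear about $H_0\Xi H_0'$. Let $\hat P$ be the spectral projector on its smallest eigenvalues, taking as many as $\beta$ has columns. By Assumption 3(i), $\hat\beta=\hat P\beta$ is linear about $\beta$.

By Lemma A.2 and rank stability, these eigenvalues are exactly zero with probability tending to one. Then $\hat\beta'\hat{\mathbf H}$ annihilates the range of $\boldsymbol\Xi$, which contains every $\boldsymbol\tau_t$. Thus $\hat\beta'\hat X_t=\hat\beta'\hat{\mathbf H}\mathbf x_t$.

The matrix $(\hat\beta,\beta_\perp)$ is nonsingular with probability tending to one. The VAR is then equivalent to the regression of $\Delta\hat X_t$ on $\hat\zeta_t$ and
$$\hat r_t=(\hat X_{t-1}'\hat\beta,\Delta\hat X_{t-1}',\dots,\Delta\hat X_{t-\ell+1}')'.$$
We have $\Delta\hat X_t=\hat J_0Z_t$ and $\hat r_t=\hat J_1Z_t$ with $\hat J_0,\hat J_1$ linear. Also, $\hat\zeta_t$ is the image of $\zeta_t$ under a matrix of norm $O_p(1)$.

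By Lemma A.3, partialling out $\hat\zeta_t$ changes the second moments of $(\Delta\hat X_t,\hat r_t)$ by $O_p(\delta_T^2)=o_p(T^{-1/2})$. The coefficient on $\hat r_t$ is therefore
$$
\hat\Phi=\hat J_0\hat\Sigma\hat J_1'(\hat J_1\hat\Sigma\hat J_1')^{-1}+o_p(T^{-1/2}),
$$
which is linear by Assumption 3(i).

The coefficient on $\hat\zeta_t$ is $O_p(\delta_T)$, again by Lemma A.3. Hence the coefficient on $\beta_\perp'\hat X_{t-1}$ is $O_p(\delta_T/\sqrt T)=o_p(T^{-1/2})$. Up to this term, the levels coefficients are polynomials in $\hat\Phi$ and $\hat\beta$, so they are linear. The claim about residuals holds with $\hat E=\hat J_0-\hat\Phi\hat J_1$. ∎

*Completion of the proof*

**Part (i).** By Lemmas A.3 and A.4, the sample cross moment of the residuals of any two VARs, equal or distinct, is
$$\hat E_1\hat\Sigma\hat E_2'+O_p(\delta_T^2).\tag{A.3}$$
All such moments are therefore linear. The population residual covariances have eigenvalues in $[c,C]$, where $\mathcal G$ has bounded derivatives. Thus $\hat\pi$ is linear about $\pi_0$.

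Subtracting the expansions for the two kinds of weights gives
$$\sqrt T(\hat\pi^*-\hat\pi)=T^{-1/2}\sum_t(\omega_t-1)\psi_t+o_p(1).$$
Lemma A.1(c) yields both normal approximations. Quartiles converge under weak convergence to a normal law, including a degenerate one. The polarization identity then shows that $\hat V_\sigma$ is consistent.

**Part (ii).** We first check identification. Assumption 4 is preserved in the limit along the subsequence, so the following arguments apply there too.

The left null space of $M$ is the row space of $A_0$. Hence $AM=0$ forces $A=OA_0$ for some $k\times k$ matrix $O$. The condition $A\Omega_uA'=I$ makes $O$ orthogonal. The normalization makes it lower triangular with nonnegative diagonal. Therefore $O=I$.

Similarly, let $\dot A$ be a direction in the kernel of $D_\alpha$. Then $\dot A=OA_0$ with $O$ both skew-symmetric and lower triangular, so $\dot A=0$. Thus $D_\alpha$ has full column rank.

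For either kind of weights, the definition of $\hat\alpha$ gives
$$\|d(\hat\sigma,\hat\alpha)\|\le O_p(1)\|d(\hat\sigma,\alpha_0)\|=O_p(T^{-1/2}).$$
Since $\Omega_u\succeq cI$, the first block of $d$ shows that $\hat\alpha=O_p(1)$. Uniqueness of the solution gives consistency, and the rank of $D_\alpha$ gives $\hat\alpha-\alpha_0=O_p(T^{-1/2})$.

The point $\alpha_0$ is interior. Expanding the first-order condition gives
$$
\begin{aligned}
\sqrt T(\hat\alpha-\alpha_0)&=-(D_\alpha'\mathcal WD_\alpha)^{-1}D_\alpha'\mathcal WD_\sigma\sqrt T(\hat\sigma-\sigma_0)+o_p(1),\\
\sqrt T\,\mathcal W^{1/2}d(\hat\sigma,\hat\alpha)&=\Pi\,\mathcal W^{1/2}D_\sigma\sqrt T(\hat\sigma-\sigma_0)+o_p(1),
\end{aligned}\tag{A.4}
$$
where $\Pi$ projects on the orthogonal complement of the range of $\mathcal W^{1/2}D_\alpha$. The first line shows that $\hat\alpha$ is linear, and (ii) follows as in part (i).

**Part (iii).** The delta method applies under both kinds of weights. The limit law is normal and nondegenerate, so Pólya's theorem gives uniform convergence of the distribution functions. Symmetry of the limit gives the coverage of percentile intervals.

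**Part (iv).** Part (i), and part (ii) with identity weighting, give $\hat V_d-V_d\to_p0$. With $\mathcal W=V_d^{-1}$, the second line of (A.4) converges to $\Pi$ times a standard normal vector. There are $k(k+1)/2+2k(n-k)$ moments and $k(k+1)/2+k(n-k)$ parameters. Hence $\Pi$ has rank $k(n-k)$.

For a fixed number of regions, stack the expansions before applying Lemma A.1(c). ∎

## Appendix B: Proofs of Propositions 2 and 3

*Proof of Proposition 2*

Assumptions 1–3 hold with $\Xi=0$ and eigenvalue gap $R\rho$. Assumption 4 holds with $M_p=0$ and $M_o=(\sqrt{v_1},\sqrt{v_2})$.

Write $(p_{1,t},p_{2,t})=(F_t^p,\eta_{i,t}^p)$ and $(o_{1,t},o_{2,t})=(F_t^o,\eta_{i,t}^o)$, all evaluated at $\lambda_0$. The four statistics
$$G_{ab}=T^{-1/2}\sum_tp_{a,t}o_{b,t},\qquad a,b\in\{1,2\},$$
converge to independent $N(0,v_av_b)$ variables.

Consider (A.3) for one spending residual and one output residual. Estimating loadings and lag coefficients perturbs the spending residual by current spending variables and by lagged variables. All of these are uncorrelated with current output. The same holds with the roles reversed. These perturbations therefore have no first-order effect on the cross moment.

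In particular $\sqrt T\hat\Omega_{u,op}=\sum_{a,b}G_{ab}+o_p(1)$. The global and local Cholesky slopes of output on spending, multiplied by $\sqrt T$, equal $G_{11}/v_1+o_p(1)$ and $G_{22}/v_2+o_p(1)$. Since $E(Y_{i,t}^pp_{a,t})=v_a$,
$$
\sqrt T\hat M_p=\Big(\frac{G_{11}+G_{21}-G_{11}}{\sqrt{v_1}},\ \frac{G_{12}+G_{22}-G_{22}}{\sqrt{v_2}}\Big)+o_p(1)
=\Big(\frac{G_{21}}{\sqrt{v_1}},\ \frac{G_{12}}{\sqrt{v_2}}\Big)+o_p(1).
$$
The variance moment has influence function $(Y_{i,t}^p)^2-1$, which is uncorrelated with these terms. Hence $V_d=\operatorname{diag}(2,v_2,v_1)$, which proves (iii).

The columns of $D_\alpha$ are $(2,0,0)'$ and $(0,\sqrt{v_1},\sqrt{v_2})'$. By (A.4),
$$\sqrt T\hat A_{po}=-\sqrt T\hat M_pM_o'+o_p(1)=-(G_{21}+G_{12})+o_p(1).$$
Therefore
$$
\sqrt T\hat\theta=\sqrt T(\hat\Omega_{u,op}+\hat A_{po})+o_p(1)=G_{11}+G_{22}+o_p(1),
$$
$$
T\hat Q_T(\hat\alpha)=\Big(\sqrt{v_2/v_1}\,G_{21}-\sqrt{v_1/v_2}\,G_{12}\Big)^2+o_p(1).
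$$
Both $G_{11}+G_{22}$ and the term in parentheses have variance $v_1^2+v_2^2$. This proves (i).

With observed instruments, the slope corrections are absent. Then $\sqrt T\hat A_{po}=-\sum_{a,b}G_{ab}+o_p(1)$, and $\sqrt T\hat\theta=o_p(1)$.

If only Step 3 is bootstrapped, the expansions of Appendix A hold with the outputs of Steps 1 and 2 kept at their sample values. Their contributions cancel in $\hat\theta^*-\hat\theta$. What remains is the influence function for observed instruments, which is zero.

The intervals in (ii) thus have endpoints $\hat\theta+o_p(T^{-1/2})$. By (i), their coverage tends to zero. ∎

*Proof of Proposition 3*

Assumption 1 holds with $\xi_t=\mathbf 1f_t^o$. The differenced series are equicorrelated. The correlation is $\{3-2/(R-1)\}/5$ for spending and $\{1-2/(R-1)\}/3$ for output. Both are positive, so Assumption 2 holds.

In each VAR, including the augmented one, $X_t$ equals a fixed vector times $F_{t-1}^o$ plus an i.i.d. innovation with nonsingular covariance. This gives Assumption 3(i). We have
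$$u_{i,t}=(f_t^p+\eta_{i,t}^p,\ f_t^o+\eta_{i,t}^o)',\qquad \Omega_u=2I_2,\qquad M_p=0,\qquad M_o=(1,1),$$
so Assumption 4 holds.

The global, regional and augmented local VARs have trend rank one for all $\lambda$ near $\lambda_0$. This proves (ii). The original local VAR has rank zero at $\lambda_0$. It has rank one whenever $\lambda_i^{(j)}\lambda^{(j)\prime}\mathbf 1\ne R$ for some $j$.

*The loading errors.* Let $z=(z_p,z_o)'$ have entries $\sqrt T(\hat\lambda_i^{(j)}-1)$. Fix $j$ and let $\rho$ be the corresponding correlation. Write the standardized differences as $\bar y_t+\tilde y_{a,t}$, where $\bar y_t$ is their cross-sectional mean. First-order eigenvector perturbation gives
$$\hat\lambda-\mathbf 1=(R\rho)^{-1}(I-R^{-1}\mathbf 1\mathbf 1')(\hat{\mathcal C}-\mathcal C)\mathbf 1+o_p(T^{-1/2}).$$
Linearizing the correlations, we obtain
$$
R\rho\,z_j=\frac1{\sqrt T}\sum_t\Big[(R-2)(1-\rho)\,\bar y_t\tilde y_{i,t}-\frac{2+(R-2)\rho}2\Big(\tilde y_{i,t}^2-\frac1R\sum_a\tilde y_{a,t}^2\Big)\Big]+o_p(1).
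$$
The two terms are uncorrelated at all lags, because $\bar y$ is centred and independent of $\tilde y$. The first has positive long-run variance, since both spectral densities are positive almost everywhere. Thus $z_p$ and $z_o$ have nondegenerate normal limits, and $1/|z_pz_o|=O_p(1)$.

*The local VAR.* Since $\|\hat\lambda^{(j)}\|^2=R$, we have $R^{-1}\hat\lambda^{(j)\prime}\mathbf 1=1+O_p(T^{-1})$. Also $\mathbf 1'\eta_t^{(j)}=0$. Up to terms with sample mean square $o_p(1)$, it follows that
$$
\hat\eta_{i,t}=\eta_{i,t}-zT^{-1/2}F_{t-1}^o,\qquad \hat\eta_{i,t-1}=\eta_{i,t-1}-zT^{-1/2}F_{t-1}^o .
$$
Let $I_T$ be the sample mean square of $T^{-1/2}F_{t-1}^o$ after detrending. It converges in distribution to a positive random variable. Put $\Lambda=I_Tzz'$.

By Lemma A.3(a), after detrending, both vectors above have second moment $I_2+\Lambda+o_p(1)$, and their cross moment is $\Lambda+o_p(1)$. Hence
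$$
\hat\Omega_{i,e}=I_2+\Lambda-\Lambda(I_2+\Lambda)^{-1}\Lambda+o_p(1)=I_2+\varkappa zz'+o_p(1),\qquad \varkappa=\frac{I_T}{1+I_T\|z\|^2}.
$$
The local instrument is $(\hat e_{i,t}^o-\hat\gamma\hat e_{i,t}^p)/\hat s$, where
$$\hat\gamma=\frac{\varkappa z_pz_o}{1+\varkappa z_p^2}+o_p(1).$$
Therefore $1/|\hat\gamma|=O_p(1)$. Up to $o_p(1)$, we also have $|\hat\gamma|\le1/2$ and $1\le\hat s^2\le2$.

*The moment conditions.* Lemma A.4 applies to the global and regional VARs, which are rank stable. The innovation $u_{i,t}$ is asymptotically orthogonal to $\eta_{i,t-1}$ and to the trends, and $Eu_{i,t}\eta_{i,t}'=I_2$. The sample cross moment of $\hat u_{i,t}$ and $\hat e_{i,t}$ is thus $I_2+o_p(1)$. Consequently
$$
\hat M=\begin{pmatrix}0&-\hat\gamma/\hat s\\ 1&1/\hat s\end{pmatrix}+o_p(1),\qquad \hat M^{-1}=O_p(1).
$$
Now
$$\|d(\hat\sigma,\alpha)\|^2=(A\hat\Omega_uA'-1)^2+\|A\hat M\|^2 .$$
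The first term is bounded away from zero when $\|A\|$ is small, and the second otherwise. The minimum over $\alpha$ is therefore bounded away from zero in probability. This proves that $T\hat Q_T(\hat\alpha)$ diverges.

With identity weighting, the criterion at $A_0=(1/\sqrt2,0)$ is at most $1/8+o_p(1)$. Hence $\|\hat A\|$ is bounded and bounded away from zero. The first-order condition for the unrestricted entry $A_{po}$ is
$$2(\hat A\hat\Omega_u\hat A'-1)(\hat\Omega_u\hat A')_o+\hat A\hat M\hat M_o'=0 .$$
Since $\hat\Omega_u=2I_2+o_p(1)$, it implies
$$\hat A_{pp}\hat\gamma/\hat s^2=O_p(1)\,\hat A_{po}+o_p(1).$$
As $\|\hat A\|$ and $|\hat\gamma|$ are bounded away from zero in probability, so is $|\hat A_{po}|$. The numerator of $\hat\theta$ is $2\hat A_{po}+o_p(1)$ and its denominator is $O_p(1)$. Therefore $1/|\hat\theta|=O_p(1)$. ∎
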